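\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\I}{\mathbf i}
\newcommand{\n}{\mathbf n}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ar}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Rigid and non-rigid Dehn fillings in $SO(4,1)$\\
on 2-bridge knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a hyperbolic three-manifold rigid if the holonomy is its only discrete and faithful representation in $SO_0(4,1)$. For a hyperbolic two-bridge link with $k\in\{1,2\}$ components, we show that only $O(R^{2k-2}\log R)$ of the roughly $R^{2k}$ Dehn fillings with slopes of length at most $R$ fail to be rigid. For infinitely many two-component links, the number of failures has exact order $R^2$. We characterize the long non-rigid slopes of every hyperbolic two-bridge knot, and we find infinitely many knots that have infinitely many of them.
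\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a compact oriented three-manifold, bounded by $k\geq1$ tori, whose interior is hyperbolic of finite volume. The main examples are the exteriors of hyperbolic two-bridge knots and links. We write $\Gamma=\pi_1(M)$, $G=SO_0(4,1)$ and $\g=\mathfrak{so}(4,1)$. The holonomy is $\rho_0:\Gamma\to SO_0(3,1)\subset G$. A representation is \emph{Fuchsian} if it is conjugate into $SO_0(3,1)$.

Each peripheral group $P_j$ has a fixed basis $m_j,l_j$, the meridian and the longitude in the case of a link. The Euclidean structure of the cusp identifies $P_j$ with a lattice in $\C$, with $m_j=1$ and $\im l_j>0$. A \emph{slope} is a primitive vector of $P_j$, up to sign. For $s=(\gamma_1,\dots,\gamma_k)$, where each $\gamma_j$ is a slope or $\infty$ (no filling), $M_s$ denotes the Dehn filling and $|s|=\min|\gamma_j|$. By Thurston's theorem, $M_s$ is hyperbolic when $|s|$ is large.

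\begin{dfn}
A hyperbolic three-manifold $N$ of finite volume is \emph{rigid} if every discrete and faithful representation of $\pi_1(N)$ in $G$ is conjugate to the holonomy. It is \emph{strongly rigid} if, in addition,
$$PH^1(N,\g):=\ker\big(H^1(N,\g)\to H^1(\partial N,\g)\big)=0.$$
\end{dfn}

Hyperbolic two-bridge knots and links are strongly rigid, by an argument of Kapovich \cite{Kap} and Scannell \cite{Sca}. Those authors proved local rigidity for infinitely many fillings on two-bridge knots. Francaviglia and Porti \cite[Theorem~1.1]{FP} obtained the global statement that infinitely many fillings on such a knot are rigid.

We extend this to links and bound the number of exceptions. Note that the number of closed fillings whose slopes have length at most $R$ is comparable to $R^{2k}$.

\begin{thm}\label{thm:count}
Let $M$ be strongly rigid, for instance the exterior of a hyperbolic two-bridge knot or link. Among the closed Dehn fillings whose slopes have length at most $R$, all but $O(R^{2k-2}\log R)$ are hyperbolic and strongly rigid.
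\end{thm}

The next two theorems show that the exponent cannot be lowered for links, and that the logarithm cannot be dropped for knots.

\begin{thm}\label{thm:links}
For the Whitehead link, and for infinitely many other two-bridge links, the number of non-rigid closed hyperbolic fillings with slopes of length at most $R$ lies between $cR^2$ and $CR^2$, for some $c,C>0$ and all large $R$. The lower bound holds even if both slopes must have length at least $cR$.
\end{thm}

\begin{thm}\label{thm:knots}
Let $K_n$ be the two-bridge knot with Conway notation $C(2n,2n)$. For every sufficiently large $n$, infinitely many Dehn fillings on $K_n$ have a faithful, convex cocompact, non-Fuchsian representation in $G$.
\end{thm}

With one cusp we can say exactly which long slopes are exceptional. Let $\Ar$ be the area of $\C/P_1$. For a direction $\varphi\in\R/\pi\Z$ put
$$\Delta_\varphi(\gamma)=|\gamma|^2(\arg\gamma-\varphi)/\Ar,$$
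the difference of angles being taken in $(-\pi/2,\pi/2]$.

\begin{thm}\label{thm:window}
Let $M$ be strongly rigid with one cusp. There are perpendicular directions $\varphi_1,\varphi_2$, real numbers $a_1,a_2,b$, and functions $F_i(\eps,\kappa)$, analytic near $\{0\}\times[0,1]$ and satisfying
$$F_i(0,\kappa)=(1-\kappa^2)a_i+\kappa^2b,$$
with the following property. For all but finitely many slopes $\gamma$, the non-Fuchsian discrete and faithful representations of $\pi_1(M_\gamma)$ in $G$, up to conjugation in $\operatorname{Isom}(\HH^4)$, are in bijection with the solutions $(i,\kappa)\in\{1,2\}\times(0,1]$ of
$$\Delta_{\varphi_i}(\gamma)=F_i(|\gamma|^{-2},\kappa).$$
Those with $\kappa<1$ are convex cocompact.
\end{thm}

Thus rigidity fails when $\Delta_{\varphi_i}(\gamma)$ lies between $a_i$ and $b$, up to an error $O(|\gamma|^{-2})$. Whether this happens infinitely often is a question of Diophantine approximation, which we do not settle for every two-bridge knot.

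These results also apply to further one-cusped manifolds, such as almost all the knots obtained by twisting one component of a hyperbolic two-bridge link about the other.

\begin{thm}\label{thm:partial}
Let $M$ be strongly rigid with two cusps. Then $M_{(\infty,\gamma)}$ is strongly rigid for all but $O(\log R)$ slopes of length at most $R$, and for all but finitely many of the slopes $m_2+nl_2$.
\end{thm}

The proofs go as follows. By the compactness argument of \cite{FP}, discrete and faithful representations of long fillings are close to $\rho_0$. Near $\rho_0$, a representation of $P_j$ preserves a homogeneous surface in $\partial\HH^4$. This surface has a Schwarzian derivative $z_j\in\C$ and a Hopf differential $h_j\in\C$, subject to the equation $\im(\bar z_jh_j)=0$. It is the constant coefficient case of the conformal Codazzi equation, cf.~\cite{BPP}. We show that these $k$ equations define the variety of representations, and we determine which solutions are discrete and faithful on a filling. The examples then come from two facts: the two intervals of Theorem~\ref{thm:window} share the endpoint $b$, by Poincar\'e duality, and their other endpoints can be estimated inside $SO_0(3,1)$.

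Cohomological conditions on the filling slope appear in \cite{Kap,Sca,FP} and, for projective structures, in \cite{HP}. Ballas, Danciger, Lee and Marquis \cite{BDLM} have announced exotic convex projective structures obtained by Dehn filling. A general discreteness theorem for fillings is due to Weisman \cite{Wei}; we use instead the curvature argument of Epstein \cite{Eps}.

\begin{rem}
\textup{The knots $K_n$ are amphichiral, and their non-rigid slopes accumulate at two opposite values. This contradicts \cite[Theorem~1.5]{FP}, which allows only one limit. The difficulty lies in \cite[Lemma~4.5]{FP}: a path of Fuchsian representations of $\Z^2$ can have a tangent class with nonzero $\R^{3,1}$-component, because the centralizer of the cusp group acts nontrivially on cohomology. We use only Section~2 of \cite{FP}, and Theorem~\ref{thm:count} recovers the main theorem of that paper.}
\end{rem}

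Section~\ref{sec:limits} deals with convergence. Sections~\ref{sec:periph} and~\ref{sec:variety} describe the representations near $\rho_0$. Theorems~\ref{thm:count} and~\ref{thm:partial} are proved in Section~\ref{sec:fill}, Theorem~\ref{thm:window} in Section~\ref{sec:nonF}, and Theorems~\ref{thm:links} and~\ref{thm:knots} in Section~\ref{sec:ex}.

\section{Limits of representations}\label{sec:limits}

This section recalls known arguments in the generality that we need. As a $\Gamma$-module, $\g=\mathfrak{so}(3,1)\oplus V$ with $V=\R^{3,1}$.

We use the following facts from hyperbolic Dehn filling theory \cite{Thu,NZ,KapBook}. Let $u_j,v_j$ be the complex lengths of $m_j,l_j$. The $SO_0(3,1)$-character variety is smooth at $\rho_0$, with tangent space $H^1(M,\mathfrak{so}(3,1))$. The $u_j^2$ are local coordinates, and the $v_j/u_j$ are holomorphic in them. In particular $PH^1(M,\mathfrak{so}(3,1))=0$. As $|s|\to\infty$, the holonomy $\rho_s$ of $M_s$ converges to $\rho_0$ algebraically and geometrically. Hence each nontrivial element of $\Gamma$ survives in $\pi_1(M_s)$ for $|s|$ large.

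\begin{lem}[\cite{Kap,Sca}]\label{lem:bridge}
If $\Gamma$ is generated by $r$ peripheral elements, the classes in $H^1(M,V)$ that vanish on each of them form a space of dimension at most $2r-4$. If $r=2$, then $M$ is strongly rigid.
\end{lem}

\begin{proof}
For a parabolic translation $a$, the map $a-1$ has rank two. So the cocycles in question form a space of dimension at most $2r$, which contains the four-dimensional space of coboundaries.

Let $r=2$ and let $\rho$ be discrete and faithful. A discrete $\Z^2$ in $G$ acts on $\R^3=\partial\HH^4\setminus\{\infty\}$ and translates an invariant plane. As it preserves orientation, it consists of translations. Each generator of $\rho(\Gamma)$ thus fixes a three-dimensional subspace of $\R^{4,1}$, and there is a common fixed vector. It is spacelike since $\rho(\Gamma)$ is non-elementary. So $\rho(\Gamma)$ is a discrete group of isometries of a hyperplane. Being isomorphic to a lattice, it is a lattice, and Mostow--Prasad rigidity applies.
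\end{proof}

\begin{lem}[{cf.~\cite[Section~2]{FP}}]\label{lem:conv}
Let $M$ be rigid and $|s_n|\to\infty$. Let $\rho_n:\Gamma\to G$ induce a discrete and faithful representation of $\pi_1(M_{s_n})$. After conjugation and passing to a subsequence, $\rho_n\to\rho_0$, and some neighborhood of $1\in G$ meets every $\rho_n(\Gamma)$ trivially.
\end{lem}

\begin{proof}
In $\pi_1(M_{s_n})$, virtually nilpotent subgroups are abelian and maximal abelian subgroups are malnormal.

If the sequence diverges modulo conjugation, rescaling gives an action of $\Gamma$ on an $\R$-tree without global fixed point \cite{Bes,KapBook}. Suppose that $\alpha,\beta$ fix an arc. Along a subsequence, $\rho_n([\alpha,\beta])$ and $\rho_n([\alpha^{-1},\beta])$ move the midpoint of an approximating segment by less than the Margulis constant, so they commute. The two commutators then commute in $\Gamma$. Hence arc stabilizers contain no free group of rank two. Morgan and Shalen \cite{MS} proved that $\Gamma$ has no such action. We may therefore assume that $\rho_n$ converges.

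Suppose that $1\neq g_n\in\rho_n(\Gamma)$ and $g_n\to1$. By the Margulis lemma, $g_n$ eventually commutes with its conjugates by the generators. Malnormality then makes $\rho_n(\Gamma)$ abelian, which is absurd. This gives the neighborhood. As nontrivial elements of $\Gamma$ eventually survive, the limit is discrete and faithful, hence conjugate to $\rho_0$.
\end{proof}

\section{Peripheral deformations}\label{sec:periph}

In this section we work with one cusp group $P=\langle m,l\rangle\subset\C$.

\subsection{A normal form}

Write $\R^{4,1}$ as the orthogonal sum of $\C$, of $\R\n$ with $\n$ a unit vector, and of a plane spanned by null vectors $\psi,\chi$ with $\langle\psi,\chi\rangle=-1$. Put $(a\wedge a')y=\langle a,y\rangle a'-\langle a',y\rangle a$. We arrange that $\R^{3,1}=\n^\perp$ and that $\rho_0(w)=\exp(w\wedge\chi)$ for $w\in P$. The reflection $\sigma$ in $\n^\perp$ acts on $G$ by conjugation, and $V\subset\g$ is its $(-1)$-eigenspace.

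For $z,h,v\in\C$ define
$$X(v)=v\wedge\chi+Hv\wedge\n+Bv\wedge\psi,\qquad Hv=\overline{hv},\quad Bv=\tfrac12\overline{zv}-\tfrac12|h|^2v.$$
For $\tau$ near $l$, let $A:\C\to\C$ be the real linear map with $A1=1$ and $Al=\tau$. Let $Q\subset G$ be the stabilizer of the line $\R\psi$; it has dimension $7$. For $g\in Q$ put
$$\Phi(w)=g\exp(X(Aw))g^{-1}.$$

\begin{lem}\label{lem:normal}
For $(g,\tau,z,h)$ near $(1,l,0,0)$, the pairs $(\Phi(m),\Phi(l))$ form a $13$-dimensional analytic submanifold $U\subset G^2$. A pair near $(\rho_0(m),\rho_0(l))$ commutes if and only if it lies in $U$ and $\im(\bar zh)=0$. The same holds for first-order deformations. The involution $\sigma$ preserves $U$, $\tau$ and $z$, and changes the sign of $h$.
\end{lem}

\begin{proof}
Taking logarithms, a pair corresponds to a real linear map $Y:\C\to\g$ near $w\mapsto w\wedge\chi$. The pair commutes exactly when the image of $Y$ does. We impose seven conditions: $Aw:=Y(w)\psi$ lies in $\C$ (four), $A1=1$ (two), and the form $\langle Y(A^{-1}v)v',\n\rangle$ on $\C$ is traceless (one).

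These conditions are transverse to the $Q$-orbit of the base point. Indeed, the rotations and dilations of $\C\oplus\R\n$ adjust $A1$ and the $\n$-component of $Y\psi$. The elements $a\wedge\psi$, $a\in\C$, change $Y(w)\psi$ by $\langle a,w\rangle\psi$. Finally $\n\wedge\psi$ changes only the trace. So $Y$ has a unique conjugate satisfying the conditions under a small element of $Q$. For this conjugate,
$$Y(A^{-1}v)=v\wedge\chi+Hv\wedge\n+Bv\wedge\psi+\omega(v)\,1\wedge\I+\beta(v)\,\n\wedge\psi,$$
where $H,B$ are endomorphisms of $\R^2$, $\operatorname{tr}H=0$, and $\omega,\beta$ are linear forms.

Consider the commutators of these elements. They kill $\psi$ if and only if $\omega=0$ and $H,B$ are symmetric. They then kill $\n$ if and only if $\beta=0$ and $[B,H]=0$. They then act on $\C$ as $(\operatorname{tr}B-\det H)\,v'\wedge v$. A skew map that vanishes on a hyperplane is zero. So commutation means that $H,B$ have the stated form and commute, and $[B,H]=0$ reads $\im(\bar zh)=0$. We have used only the inverse function theorem and polynomial identities, so the argument also applies over $\R[\epsilon]/(\epsilon^2)$.
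\end{proof}

Suppose that $\im(\bar zh)=0$, so that $\Phi:\C\to G$ is a homomorphism. Choose an orthonormal basis $e_1,e_2$ of $\C$ such that $ze_i^2$ and $\eta_i=he_i^2$ are real. Then
$$X_i:=X(e_i)=e_i\wedge f_i,\qquad f_i=\chi+\eta_i\n+\tfrac12(ze_i^2-|h|^2)\psi .$$
The vectors $e_1,f_1,e_2,f_2$ are pairwise orthogonal, and
$$X_i\psi=e_i,\qquad X_ie_i=f_i,\qquad X_if_i=x_ie_i,$$
where
\begin{equation}\label{eq:x}
x_i=-\langle f_i,f_i\rangle=ze_i^2-2|h|^2,\qquad x_1+x_2=-4|h|^2 .
\end{equation}
Thus $X_i$ generates hyperbolic translations of speed $\sqrt{x_i}$, parabolic translations, or rotations of speed $\sqrt{-x_i}$, according to the sign of $x_i$. Moreover $\exp(r_1X_1+r_2X_2)=1$ only if both factors are trivial. If $h=0$, then $\exp X(v)$ lies in $SO_0(3,1)$ and has complex length $\sqrt z\,v$.

\subsection{Cohomology and bending}

By Lemma~\ref{lem:normal}, the tangent space of $U$ at the base point is $Z^1(P,\g)$. A cocycle with values in $V$ has the form $w\mapsto Kw\wedge\n$ modulo $\n\wedge\chi$, with $K$ symmetric. The coboundaries are those with $K$ scalar. Writing the traceless part of $K$ as $v\mapsto\overline{hv}$, we identify $H^1(P,V)$ with $\C$. The image of $\rho_0(\gamma)-1$ on $V$ is spanned by $\gamma\wedge\n$ and $\n\wedge\chi$. Therefore
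\begin{equation}\label{eq:vanish}
\text{the class $h$ vanishes on $\gamma\in P$}\iff h\gamma^2\in\R .
\end{equation}

Let $\Sigma\subset M$ be a two-sided embedded totally geodesic surface that meets the cusp torus, of area $\Ar$, in $r$ curves of slope $\gamma$. Its bending cocycle \cite{JM} is the sum of the unit normals of the planes crossed. Hence $K$ is $r|\gamma|/\Ar$ times the projection onto $\gamma^\perp$, and
\begin{equation}\label{eq:bend}
h=-\frac{r}{2\Ar}\,\frac{\bar\gamma^2}{|\gamma|}.
\end{equation}

\section{The variety of representations near the holonomy}\label{sec:variety}

From now on $PH^1(M,\g)=0$. By Poincar\'e duality, $\dim H^1(M,\g)=3k$, and restriction identifies $H^1(M,V)$ with a real subspace
$$L\subset\textstyle\bigoplus_jH^1(P_j,V)=\C^k$$
of dimension $k$. It is Lagrangian for the cup product, which has the form $\sum c_j\im(\bar h_jh_j')$ with real $c_j\neq0$. We add an index $j$ to the objects of Section~\ref{sec:periph}.

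\begin{prop}\label{prop:slice}
There is a $\sigma$-invariant analytic manifold $S$ of dimension $3k$ through $\rho_0$, with equivariant maps to the $U_j$, such that:
\begin{enumerate}
\item The points of $S$ with $\im(\bar z_jh_j)=0$ for all $j$ are representations of $\Gamma$. Every representation near $\rho_0$ is conjugate to one of them by a small element of $G$.
\item The vector $z\in\C^k$ and the orthogonal projection $t\in L$ of $h\in\C^k$ are coordinates on $S$, and $\sigma(z,t)=(z,-t)$.
\item Distinct representations in $S$ are conjugate in $\operatorname{Isom}(\HH^4)$ only if $\sigma$ exchanges them. The Fuchsian ones are those with $t=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $M$ into a compression body containing $\partial M$, with fundamental group $\Pi=P_1*\dots*P_k*F_q$, and a handlebody of genus $d=k+q$. Take standard generators $r_i,r_i'$ of the Heegaard surface such that the $r_i$ bound discs in the handlebody. Then $\Gamma=\Pi/\langle\!\langle r_i\rangle\!\rangle$, the $r'_i$ generate $\Gamma$, and $\prod[r_i,r_i']=1$ in $\Pi$.

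Choose words for these elements. The logarithms of the $r_i$ define a map $\mathbf r$ to $\g^d$, near $\rho_0$ in $U_1\times\dots\times U_k\times G^q$. Since $\g$ has no coinvariants, the map
$$\g^d\to\g,\qquad(\zeta_i)\mapsto\textstyle\sum(1-\operatorname{Ad}\rho_0(r_i'))\zeta_i$$
is onto. Let $\operatorname{pr}$ be a $\sigma$-equivariant projection onto its kernel. Then
$$\zeta\mapsto\big(\operatorname{pr}\zeta,\ \textstyle\prod[\exp\zeta_i,\rho(r'_i)]\big)$$
is a local diffeomorphism at $0$, uniformly for $\rho$ near $\rho_0$. Hence, for representations of $\Pi$, the equations $\mathbf r=0$ and $\operatorname{pr}\mathbf r=0$ are equivalent.

The kernel of the differential of $\operatorname{pr}\mathbf r$ at $\rho_0$ is therefore $Z^1(\Gamma,\g)$. Its dimension is
$$3k+10=(13k+10q)-(10d-10),$$
so $\operatorname{pr}\mathbf r$ is a submersion. Let $S$ be the intersection of its zero set with a small $\sigma$-invariant submanifold of $G^{2k+q}$ of codimension $10$, transverse to the conjugacy class of $\rho_0$. Assertion 1 follows from Lemma~\ref{lem:normal}.

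We have $T_{\rho_0}S\cong H^1(M,\g)$. On its $\sigma$-even part $dz$ is an isomorphism, because $z_j=u_j^2$ for Fuchsian representations. On its odd part $dh$ is the isomorphism onto $L$. This proves assertion 2.

An isometry that conjugates two representations near $\rho_0$ is close to the centralizer $\{1,\sigma\}$ of $\rho_0(\Gamma)$, and $S$ meets each local orbit at most once. This gives the first part of assertion 3. A Fuchsian representation in $S$ commutes with a reflection, necessarily close to $\sigma$, so it is fixed by $\sigma$. Conversely, the fixed points of $\sigma$ have $h=0$ and are Fuchsian representations.
\end{proof}

By parity,
\begin{equation}\label{eq:parity}
h_j=D_j(z)t+O(|t|^3),\qquad \tau_j=\tau_j(z)+O(|t|^2),
\end{equation}
where $D_j(z):L\to\C$ is real linear, $D_j(0)t=t_j$, and $\tau_j(z)=v_j/u_j$ is holomorphic. The proof above also applies to first-order deformations. So, for the Fuchsian representation $\rho=(z,0)$,
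\begin{equation}\label{eq:H1}
H^1(\Gamma,V_\rho)=\{t\in L:\ \im(\bar z_jD_j(z)t)=0\text{ for all }j\}.
\end{equation}
If $z_j=0$, the restriction of the class $t$ to $P_j$ is $D_j(z)t$. If $z_j\neq0$, some element of $P_j$ has no fixed vector in $V_\rho$, so $H^1(P_j,V_\rho)=0$. In particular, for $\rho=\rho_s$ every cocycle vanishes on the filling slopes, and \eqref{eq:H1} computes $H^1(M_s,V)$.

\section{Representations of Dehn fillings}\label{sec:fill}

We now decide which points of $S$ are discrete and faithful on a long filling.

\subsection{The filling equations}

For $\gamma_j\neq\infty$ put $w_j=A_j\gamma_j$ and $\xi_j=w_j/\bar w_j$. Consider the conditions
\begin{gather}
z_j\xi_j=2|h_j|^2-4\pi^2/|w_j|^2,\label{eq:F1}\\
\im(h_j\xi_j)=0,\label{eq:F2}\\
\kappa_j:=|h_j|\,|w_j|/\pi\leq1.\label{eq:F3}
\end{gather}
By \eqref{eq:x}, they say that we can take $e_2=w_j/|w_j|$, and that then $x_2=-4\pi^2/|w_j|^2$ and $x_1\geq0$. For $\gamma_j=\infty$ we replace them by $z_j=h_j=0$. Together they imply
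\begin{equation}\label{eq:small}
|z|+|t|^2=O(|s|^{-2}).
\end{equation}

\begin{prop}\label{prop:nec}
Let $M$ be strongly rigid and $|s|$ large. Every discrete and faithful representation of $\pi_1(M_s)$ in $G$ is conjugate to a point of $S$ that satisfies \eqref{eq:F1}--\eqref{eq:F3} for all $j$.
\end{prop}

\begin{proof}
It suffices to treat a subsequence of a sequence $\rho_n\to\rho_0$ in $S$ as in Lemma~\ref{lem:conv}. Fix a cusp and omit $j$.

If the cusp is not filled, $\rho_n(P)$ is a discrete $\Z^2$. A cylinder contains no such group, so $\Phi_n$ is injective. Thus $x_1,x_2\geq0$, and $z=h=0$ by \eqref{eq:x}.

If the cusp is filled along $\gamma_n$, then $\rho_n(P)$ is infinite and discrete. So $x_1$ and $x_2$ are not both negative; say $x_1\geq0$. Since $\Phi_n(\gamma_n)=1$, we have $x_2<0$ and
$$A\gamma_n=\pm2\pi d_ne_2/\sqrt{-x_2}$$
for an integer $d_n\geq1$. We must show that $d_n=1$.

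The lattice $P'_n=P+\Z\gamma_n/d_n$ contains $P$ with index $d_n$, and $\Phi_n(P_n')=\rho_n(P)$. The maps $\Phi_n$ converge on compact sets to the translations $\Phi_0$, and the generator $\gamma_n/d_n$ of $\ker\Phi_n$ tends to infinity. By Lemma~\ref{lem:conv}, the nonzero vectors of $P'_n$ are bounded away from zero. So $d_n$ is bounded, and we may assume that $P'_n=P'$ is constant.

Let $w\in P'$ and $g=\Phi_0(w)$. Choose $\delta_n\in P$ with $\rho_n(\delta_n)=\Phi_n(w)\to g$. By Lemma~\ref{lem:conv}, $\rho_0(\Gamma)$ and $g$ generate a discrete subgroup of $SO_0(3,1)$, in which the lattice $\rho_0(\Gamma)$ has finite index. Hence there are non-commuting loxodromic elements $\alpha_1,\alpha_2\in\Gamma$, and $\beta_1,\beta_2\in\Gamma$, with $g\rho_0(\alpha_i)g^{-1}=\rho_0(\beta_i)$. The elements $\rho_n(\delta_n\alpha_i\delta_n^{-1}\beta_i^{-1})$ tend to $1$, so they are eventually trivial. By faithfulness, $\delta_n\alpha_i\delta_n^{-1}=\beta_i$ in $\pi_1(M_{s_n})$.

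Now apply the hyperbolic holonomy $\rho_{s_n}$ to these relations. Looking at the fixed points of the images of $\alpha_i$ and $\beta_i$, we see that $\rho_{s_n}(\delta_n)\to g$. Geometric convergence gives $g\in\rho_0(\Gamma)$, so $w\in P$. Thus $P'=P$ and $d_n=1$.
\end{proof}

\subsection{Hypersurfaces of small curvature}

The converse does not require $M$ to be rigid.

\begin{prop}\label{prop:suff}
Let $M_s$ be closed and $|s|$ large. A point $\rho\in S$ that satisfies \eqref{eq:F1}--\eqref{eq:F3} for all $j$ induces a discrete and faithful representation of $\pi_1(M_s)$. It is convex cocompact if all $\kappa_j<1$.
\end{prop}

\begin{proof}
The equations give $\im(\bar z_jh_j)=0$ and $\rho(\gamma_j)=1$, so $\rho$ is a representation of $\pi_1(M_s)$. We construct an equivariant immersion $\widetilde M_s\to\HH^4$ with principal curvatures bounded by $\kappa=\max(1/2,\kappa_1,\dots,\kappa_k)$ in absolute value.

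Fix a cusp and put $\mu=\sqrt{-x_2}=2\pi/|w_j|$. The span of $\psi,e_2,f_2$ meets $\HH^4$ in a hyperbolic plane $E$, which $X_2$ rotates about the point $\mu\psi+f_2/\mu$. The $\psi$-coordinate $a$ of a point $y\in E$ is at least $\mu$. Since $X_1y=ae_1$ is orthogonal to $E$, the map
$$\R\times E\to\HH^4,\qquad(r,y)\mapsto\exp(rX_1)y$$
is an immersion. Its unit normal along $E$ is the constant vector $\nu=\n+\eta_2\psi$. So its principal curvatures are $0$, $0$ and
$$\langle X_1^2y,\nu\rangle/a^2=(\eta_1-\eta_2)/a,$$
which is at most $2|h_j|/\mu=\kappa_j$ in absolute value. Compose the immersion with $g$ and use polar coordinates on $E$. It becomes
$$(w,a)\mapsto\Phi(w)\,g\Big(a\psi+\frac{f_2}{a+\sqrt{a^2-\mu^2}}\Big),\qquad w\in\C/\Z\gamma_j,\quad a\geq\mu.$$
For a fixed small $a_0$, the part $a\leq2a_0$ is an equivariant immersion of the universal cover of the filling solid torus.

As $\rho\to\rho_0$, this map converges smoothly on compact subsets of $\C\times[a_0,2a_0]$ to $\Phi_0(w)(a\psi+\chi/2a)$. The limit is the developing map of $M$ on a horospherical collar. Let $M'$ be the compact core of $M$ given by $a\geq a_0$. A partition of unity gives $\rho$-equivariant maps $\widetilde M'\to\HH^4$ that also converge smoothly to the developing map. On the collars we interpolate between the two maps, using normalized convex combinations in $\R^{4,1}$. For $|s|$ large, the result is an immersion with principal curvatures at most $1/2$ over $M'$. This completes the construction.

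The induced metric on $\widetilde M_s$ is complete, as $M_s$ is closed. Let $y(r)$ be the image of a unit speed geodesic, and put $u(r)=-\langle y(r),y(0)\rangle=\cosh d(y(r),y(0))$. Then $u(0)=1$, $u'(0)=0$ and
$$u''\geq u-\kappa\sqrt{u^2-1}\geq\max\big(1/(2u),\,(1-\kappa)u\big).$$
So $u$ increases and $u(r)\geq1+r^2/(4u(r))$. The immersion is therefore injective and proper, and $\rho$ is discrete and faithful. If $\kappa<1$, then $u(r)\geq\cosh(r\sqrt{1-\kappa})$, and the immersion is a quasi-isometric embedding.
\end{proof}

\subsection{Rigid fillings}

Let $\Lambda_s\subset\C^k$ be the subspace defined by $h_j\gamma_j^2\in\R$ at the filled cusps and $h_j=0$ at the others. Let $d(L,\Lambda_s)$ be the sine of the least angle between nonzero vectors of the two subspaces.

\begin{prop}\label{prop:angle}
Let $M$ be strongly rigid. There is $C>0$ such that $M_s$ is hyperbolic and strongly rigid whenever $d(L,\Lambda_s)>C|s|^{-2}$.
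\end{prop}

\begin{proof}
For $C$ large, the inequality forces $|s|$ to be large. Let $(z,t)$ be given by Proposition~\ref{prop:nec}. By \eqref{eq:parity} and \eqref{eq:small},
$$h=t+O(|s|^{-2}|t|),\qquad\xi_j=\gamma_j/\bar\gamma_j+O(|s|^{-2}).$$
So \eqref{eq:F2} puts $t$ within $O(|s|^{-2}|t|)$ of $\Lambda_s$. Hence $t=0$, and the representation is the holonomy by Mostow--Prasad rigidity. By \eqref{eq:H1} and \eqref{eq:F1}, a class $t\in PH^1(M_s,V)$ satisfies the same estimate, so it vanishes too.
\end{proof}

We will often use that distinct slopes of length at most $R$ make an angle of at least $\Ar/R^2$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The Lagrangian $\Lambda_s=\Lambda(\theta)$ depends only on $\theta=(\arg\gamma_j)\in(\R/\pi\Z)^k$. Let $Z$ be the set of $\theta$ with $L\cap\Lambda(\theta)\neq0$.

Rescale the coordinates of $\C^k$, and conjugate some of them, so that the cup product is the standard symplectic form. Then $\Lambda(\theta)$ has an orthonormal basis $y_1,\dots,y_k$ such that $L$ is spanned by vectors $e^{\I\alpha_r}y_r$. Multiplying $\Lambda(\theta)$ by $e^{\I\alpha}$ changes each $\theta_j$ by $\pm\alpha/2$. It follows that $Z$ is a proper real algebraic subset of the torus, and that the distance from $\theta$ to $Z$ is $O(d(L,\Lambda(\theta)))$.

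Consider the fillings with $r\leq|s|<2r$ to which Proposition~\ref{prop:angle} does not apply. Their directions lie within $O(r^{-2})$ of $Z$, hence in $O(r^{2k-2})$ cubes of side $r^{-2}$. In each cube there are $O(1)$ choices for the shortest slope and $O(R^2/r^2)$ for each of the others. This gives $O(R^{2k-2})$ fillings. Now sum over dyadic $r\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Being isotropic, $L\cap(0\oplus\C)$ lies in a line $0\oplus\R h_0$. The distance from $(0,h)$ to $L$ is thus at least a constant times the distance from $h$ to $\R h_0$. By Proposition~\ref{prop:angle}, an exceptional slope $\gamma$ makes an angle $O(|\gamma|^{-2})$ with one of two fixed directions. This allows $O(1)$ slopes in each dyadic range of lengths. For large $|n|$, the angle between $m_2+nl_2$ and a fixed direction is at least a constant times $1/|n|$.
\end{proof}

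\section{Non-Fuchsian solutions}\label{sec:nonF}

In this section we solve the filling equations at the first cusp, regarding the other slopes as parameters.

\subsection{The two intervals}

For $j\geq2$ we allow any vector $\gamma_j=\eps_j^{-1/2}e^{\I\theta_j}$ with $\eps_j$ small, and put $p=(\theta_j,\eps_j)_{j\geq2}$. Equations \eqref{eq:F1} and \eqref{eq:F2} extend analytically to $\eps_j=0$, and we use this extension. By the implicit function theorem, \eqref{eq:F1} for $j\geq2$ determines $z_2,\dots,z_k$ as analytic functions of $(z_1,t,p)$, even in $t$. The left side of \eqref{eq:F2} is then odd in $t$. Denote its linear part by $\ell_j(z_1,p)\in L^*$.

Fix a volume form on $L$. Let $t_*(z_1,p)\in L$ be the cross product of $\ell_2,\dots,\ell_k$ (a fixed nonzero vector if $k=1$), and put
$$c(z_1,p)=D_1t_*(z_1,p)\in\C.$$
We call $p$ \emph{regular} if $c(0,p)\neq0$. This is automatic for $k=1$. For regular $p$ we measure lengths, angles and the area $\Ar$ of the first cusp in the Euclidean structure at $(z_1,t)=0$, so that $A_1$ is the identity there. Let $\varphi_1,\varphi_2\in\R/\pi\Z$ be the two solutions of $c(0,p)e^{2\I\varphi}\in\R$.

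\begin{prop}\label{prop:window}
For regular $p$ there are functions $F_i(\eps,\kappa)$, analytic near $\{0\}\times[0,1]$ and analytic in $p$, with $F_i(0,\kappa)=(1-\kappa^2)a_i+\kappa^2b$, such that the following holds for $|\gamma_1|$ large, locally uniformly in $p$. The small solutions $(z_1,t)$ of \eqref{eq:F1} and \eqref{eq:F2}, $1\leq j\leq k$, with $t\neq0$ and $\kappa_1\leq1$ correspond, up to $\sigma$, bijectively to the solutions $(i,\kappa)\in\{1,2\}\times(0,1]$ of
$$\Delta_{\varphi_i}(\gamma_1)=F_i(|\gamma_1|^{-2},\kappa).$$
Moreover $\kappa=\kappa_1$ and $t=O(1/|\gamma_1|)$.
\end{prop}

\begin{proof}
The forms $\ell_j$ are independent. So the solutions of the equations for $j\geq2$ are parametrized by $z_1$ and a real number $r$, with
$$t=rt_*+O(r^3),\qquad h_1=r\,\hat c(z_1,r^2),\qquad\hat c(z_1,0)=c(z_1,p),$$
and $\sigma$ changes the sign of $r$. Let $e_i$ be the unit vector near $e^{\I\varphi_i}$ with $\hat ce_i^2\in\R$. For $r\neq0$, the equation $\im(\bar z_1h_1)=0$ becomes $\im(z_1e_1^2)=0$. This defines a smooth surface in the space of $(z_1,r^2)$, on which the functions $x_1,x_2$ of \eqref{eq:x} are analytic coordinates. Put $y_i(x)=A_1^{-1}e_i$ and $\vartheta_i(x)=\arg y_i(x)$.

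Write $\{i,i'\}=\{1,2\}$. For $r\neq0$, equations \eqref{eq:F1} and \eqref{eq:F2} at the first cusp say that the point lies on this surface and that $\gamma_1=\pm2\pi y_i/\sqrt{-x_i}$ for some $i$. In that case $\kappa_1^2=(x_1+x_2)/x_i$. With $\eps=|\gamma_1|^{-2}$ and $\kappa=\kappa_1$, this is the system
$$x_i=-4\pi^2\eps|y_i(x)|^2,\qquad x_{i'}=(\kappa^2-1)x_i,\qquad\arg\gamma_1=\vartheta_i(x)\bmod\pi.$$
The first two equations have a unique small solution $x(\eps,\kappa)$. Define
$$F_i(\eps,\kappa)=\frac{\vartheta_i(x(\eps,\kappa))-\varphi_i}{\Ar\eps}.$$
Writing $\partial_i$ for $\partial/\partial x_i$ at $x=0$, we get
\begin{equation}\label{eq:F0}
F_i(0,\kappa)=-\frac{4\pi^2}{\Ar}\big(\partial_i\vartheta_i-(1-\kappa^2)\partial_{i'}\vartheta_i\big).
\end{equation}
It remains to show that $b$ does not depend on $i$, that is, $\partial_1\vartheta_1=\partial_2\vartheta_2$.

By continuity we may assume that all $\eps_j>0$. Consider small $x$ with $0<x_1<-x_2$. On this family of representations, each $\Phi_j$ is smoothly conjugate into $SO_0(1,1)\times SO(2)$. It is given there by two real linear forms, the translation length $\lambda_j$ and the angle $\alpha_j$. The cup product of two tangent classes, taken with the trace form and evaluated on the $j$-th torus, is a nonzero constant times the value of the $2$-form
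$$d\lambda_j(w)\wedge d\lambda_j(w')-d\alpha_j(w)\wedge d\alpha_j(w'),$$
where $w,w'$ is any fixed real basis of $\C$. For $j\geq2$ this vanishes, because $\lambda_j(\gamma_j)=0$ and $\alpha_j(\gamma_j)=2\pi$ are constant. The sum over all cusps is zero, as the classes come from $M$. So the form also vanishes for $j=1$.

Let $\omega_1,\omega_2$ be the basis dual to $y_1,y_2$. Then $\lambda_1=\sqrt{x_1}\,\omega_1$ and $\alpha_1=\sqrt{-x_2}\,\omega_2$, and $\omega_i$ is perpendicular to $y_{i'}$. In polar coordinates the vanishing reads
$$d(x_1|\omega_1|^2)\wedge d\vartheta_2+d(x_2|\omega_2|^2)\wedge d\vartheta_1=0.$$
Letting $x\to0$ gives $\partial_2\vartheta_2=\partial_1\vartheta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Combine Propositions~\ref{prop:nec}, \ref{prop:suff} and~\ref{prop:window} for $k=1$ with assertion 3 of Proposition~\ref{prop:slice}.
\end{proof}

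\subsection{The endpoints}

\begin{lem}\label{lem:ends}
Let $p$ be regular.
\begin{itemize}
\item[(a)] Let $c'$ be the real differential of $c(\cdot,p)$ at $0$. Then
$$a_i=\frac{2\pi^2}{\Ar}\im\frac{c'(e^{-2\I\varphi_i})}{c(0,p)}+O(1),$$
with a bound independent of $p$.
\item[(b)] If $a_1=a_2$, then the derivative $\dot\tau$ of $\tau_1$ with respect to $r^2$, along $z_1=0$ at $r=0$, satisfies $\re(\dot\tau e^{-2\I\varphi_1})=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $\kappa=0$ we have $r=0$ and $z_1=-4\pi^2\eps e^{-2\I\varphi_i}+O(\eps^2)$. The sum $2\arg e_i+\arg c(z_1,p)$ is constant. Also $\vartheta_i-\arg e_i=O(|z_1|)$ uniformly in $p$, because on $t=0$ the function $\tau_1$ is analytic in $(z_1,p)$, whether or not $p$ is regular. Now differentiate in $\eps$.

(b) The curve $z_1=0$ is $x_1=x_2$. By \eqref{eq:F0} and $\partial_1\vartheta_1=\partial_2\vartheta_2$,
$$(\partial_1+\partial_2)(\vartheta_1-\vartheta_2)=\Ar(a_1-a_2)/4\pi^2.$$
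On the other hand, $e_1\perp e_2$ and $\dot A_1w=\dot\tau\im(w)/\Ar$. So the derivative of $\vartheta_1-\vartheta_2$ with respect to $r^2$ is $-\re(\dot\tau e^{-2\I\varphi_1})/\Ar$.
\end{proof}

\section{Families of non-rigid fillings}\label{sec:ex}

All our examples are fillings of the Borromean rings, so we begin with that link.

\subsection{The Borromean rings}

Realize the link by three ellipses in the coordinate planes. For $j\neq j'$, one of the two planar discs in $S^3$ bounded by the $j$-th ellipse gives a totally geodesic thrice-punctured sphere $\Sigma_{jj'}$. Its boundary curves are $l_j,m_{j'},m_{j'}$. For other computations of the cohomology of this link, see \cite{Mon}.

\begin{lem}\label{lem:borr}
Let $M$ be the exterior of the Borromean rings.
\begin{itemize}
\item[(a)] If $z_j$ is the only nonzero coordinate of $z$, then $\tau_{j'}(z)=2\I\cosh(\sqrt{z_j}/2)$ for $j'\neq j$. In particular $l_j=2\I$ for all $j$.
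\item[(b)] $PH^1(M,\g)=0$. The space $L$ contains $L_0=\{h\in\R^3:\sum h_j=0\}$, and no $\im h_j$ vanishes identically on $L$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each octant is combinatorially a cube with three disjoint edges on the link, cf.~\cite[Chapter~13]{Thu}. In upper half-space, take the region over the rectangle $[0,\cos\alpha]\times[0,1]$ that lies above two hemispheres: one of radius $1$ centered at $(0,0)$, and one of radius $\cos\alpha$ centered at $(\cos\alpha,1)$. This is such a cube. Two of the three edges are shrunk to the ideal vertices $\infty$ and $(0,1)$, the third has angle $\alpha$, and all other angles are right. Eight copies give a structure with two complete cusps and cone angle $2\alpha$ along one component, so $z_j=-4\alpha^2$. At the cusp $\infty$, the meridian has length $2$ and the perpendicular longitude has length $4\cos\alpha$. The formula follows by analytic continuation and the symmetries of the link.

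(b) By \eqref{eq:bend}, bending along $\Sigma_{jj'}$ has $h_j=1/2$, $h_{j'}=-1/2$ and third coordinate zero. These vectors span $L_0$, and the classes vanish on the meridians by \eqref{eq:vanish}. The group $\Gamma$ is generated by three meridians. By Lemma~\ref{lem:bridge}, the space of classes vanishing on the meridians therefore restricts isomorphically onto $L_0$. Hence $PH^1(M,V)=0$ and $L\cap\R^3=L_0$. So some $\im h_j$ is nonzero on $L$, and by cyclic symmetry all of them are.
\end{proof}

\subsection{Knots}

\begin{lem}\label{lem:c}
For the Borromean rings, let $p_0$ be given by $\theta_2=\theta_3=\pi/2$ and $\eps_2=\eps_3=0$. Then $c(0,p_0)=0$ and $\re c'(\I)\neq0$ at $p_0$.
\end{lem}

\begin{proof}
At $p_0$ and $t=0$ we have $z_2=z_3=0$, and $\ell_j=\im\big((\tau_j/\bar\tau_j)D_j\big)$. For $z_1=0$, both $\ell_2$ and $\ell_3$ vanish on $L_0$, so $c(0,p_0)=0$.

Let $z_1=\I\zeta$ with $\zeta\neq0$ real and small. The group of $\Sigma_{23}$ is still generated by two parabolic elements with parabolic product, so it is conjugate to the original one. Its bending cocycle thus persists and varies continuously. It defines a nonzero class $t$ that vanishes on $l_2$ and $m_3$. By \eqref{eq:H1} and \eqref{eq:vanish},
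$$\re D_1t=0,\qquad\ell_2(t)=0,\qquad D_3t\in\R.$$
At $\zeta=0$ the forms $\re D_1$ and $\ell_2$ are independent, with common kernel $\R(0,-1,1)$. So we may normalize $D_3t=1$. By Lemma~\ref{lem:borr}(a),
$$\ell_3(t)=\sin(2\arg\tau_3)=-\zeta/4+O(\zeta^2).$$
Finally, $\re c(\I\zeta,p_0)=\det(\re D_1,\ell_2,\ell_3)$ is $\ell_3(t)$ times a factor with nonzero limit as $\zeta\to0$.
\end{proof}

\begin{lem}\label{lem:dioph}
If no slope has direction $\varphi$, then $\Delta_\varphi(\gamma)$ lies in $[1/3,7]$ for infinitely many slopes $\gamma$, and in $[-7,-1/3]$ for infinitely many others.
\end{lem}

\begin{proof}
Use orthonormal coordinates with first axis in the direction $\varphi$. Consecutive continued fraction convergents give lattice bases $w=(x,-y)$, $w'=(x',y')$ with $0<x<x'$, $|y'|<|y|$ and $x\to\infty$. Here $y$ and $y'$ have the same sign, which alternates along the sequence. From $x|y'|+x'|y|=\Ar$ we get $\Ar/2<x'|y|<\Ar$. The vector $\gamma=2w'-w$ is primitive. The product of its coordinates has the sign of $y$, and absolute value between $\Ar/2$ and $6\Ar$. This product is asymptotic to $\Ar\Delta_\varphi(\gamma)$.
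\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
The exterior $N_n$ of the amphichiral knot $K_n$ is the filling $(\infty,m_2+nl_2,m_3-nl_3)$ of the Borromean rings. The corresponding parameters $p_n$ tend to $p_0$.

By \eqref{eq:H1}, $H^1(N_n,V)$ is the common kernel of $\ell_2(0,p_n)$ and $\ell_3(0,p_n)$. By Lemma~\ref{lem:bridge} and duality it is a line, and its generator does not vanish on the meridian. So $p_n$ is regular and $c(0,p_n)\notin\R$. An orientation-reversing symmetry of the knot acts on the cusp with linear part $w\mapsto\pm\bar w$. It preserves the line $\R c(0,p_n)$ and the longitude. Hence $c(0,p_n)$ and the cusp shape $\tau^{(n)}$ are purely imaginary, and $\varphi_1,\varphi_2=\pm\pi/4$.

By Lemmas~\ref{lem:ends}(a) and~\ref{lem:c}, one of $a_1,a_2$ tends to $+\infty$ with $n$, and the other tends to $-\infty$. So for large $n$, whatever the value of $b$, one of the open intervals between $a_i$ and $b$ contains $[1/3,7]$ or $[-7,-1/3]$.

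We claim that no slope has direction $\pm\pi/4$, that is, $\im\tau^{(n)}$ is irrational. By \eqref{eq:F1}, $z_2$ and $z_3$ are asymptotic to $\pi^2/n^2$. Lemma~\ref{lem:borr}(a) gives
$$\tau^{(n)}=2\I\big(1+(z_2+z_3)/8\big)+O(n^{-4}),$$
so $2<\im\tau^{(n)}<3$ for large $n$. Riley \cite{Ril} proved that the holonomy of a two-bridge knot is generated by meridians $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ with $y$ an algebraic integer. Hence $\im\tau^{(n)}=-\I\tau^{(n)}$ is an algebraic integer, and the claim follows.

Fix a large $n$. By Lemma~\ref{lem:dioph} and the intermediate value theorem, infinitely many slopes $\gamma_1$ satisfy $\Delta_{\varphi_i}(\gamma_1)=F_i(|\gamma_1|^{-2},\kappa)$ for some $\kappa\in(0,1)$. Proposition~\ref{prop:window} gives solutions with $t\neq0$ and $t\to0$, so that eventually $\kappa_2,\kappa_3<1$ as well. Proposition~\ref{prop:suff} concludes the proof.
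\end{proof}

\subsection{Links}

We deduce Theorem~\ref{thm:links} from a general criterion.

\begin{thm}\label{thm:crit}
Let $M$ be strongly rigid with two cusps. Suppose that $L$ is the graph of a real linear automorphism of $\C$ that is not a similarity, and that $\tau_{12}:=(\partial\tau_1/\partial z_2)(0)\neq0$. Then the bounds of Theorem~\ref{thm:links} hold for $M$.
\end{thm}

We need the following case of a theorem of L.~Yang \cite[Theorem~1.6 and Remark~1.7]{Yang}. Let $\phi_1,\phi_2$ be nonconstant analytic functions on a compact interval $J$, not related by a M\"obius transformation. Let $P_1,P_2$ be lattices in $\R^2$. Then the pairs of lattices
$$\begin{pmatrix}R^{-1}&0\\0&R\end{pmatrix}\begin{pmatrix}1&0\\ \phi_j(\theta)&1\end{pmatrix}P_j,\qquad j=1,2,$$
with $\theta$ uniformly distributed in $J$, equidistribute as $R\to\infty$ in the space of pairs of lattices with the given covolumes.

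\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Both projections $L\to\C$ are isomorphisms, so every $p=(\theta,0)$ is regular.

\emph{Upper bound.} There are $O(R^2)$ fillings with a slope of bounded length. Consider a non-rigid filling with both slopes long, say $|\gamma_1|\geq|\gamma_2|$. By Propositions~\ref{prop:nec} and~\ref{prop:window}, $\gamma_1$ makes an angle $O(|\gamma_1|^{-2})$ with one of two directions determined by $\gamma_2$. The constant is uniform, by compactness of the circle of values of $\theta$. So there are $O(r^2)$ such pairs with $r\leq|\gamma_1|<2r$. Summing over dyadic $r\leq R$ gives $O(R^2)$.

\emph{One of the intervals is nondegenerate.} Let $f(\theta)$ be a continuous branch of $\varphi_1$ at $p=(\theta,0)$. Thus, for $h\in L$, we have $h_2e^{2\I\theta}\in\R$ exactly when $h_1e^{2\I f(\theta)}\in\R$. The function $f$ is analytic, $f'\neq0$, and $f(\theta+\pi/2)=f(\theta)\pm\pi/2$. Since $L$ is not the graph of a similarity, $f'$ is not constant. A projective transformation of $\R/\pi\Z$ that commutes with the quarter turn is an isometry. Hence $\tan f(\theta)$ and $\tan\theta$ are not related by a M\"obius transformation.

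Suppose that $a_1=a_2$ for all $\theta$. Along $z_1=0$ we have $t=rt_*+O(r^3)$ and, by \eqref{eq:F1},
$$z_2=2r^2|t_{*2}|^2e^{-2\I\theta}+O(r^4).$$
So $\dot\tau=2\tau_{12}|t_{*2}|^2e^{-2\I\theta}+q(t_*)$, where $q$ is a fixed complex-valued quadratic form on $L$. Replacing $\theta$ by $\theta+\pi/2$ changes the sign of $t_*$ and of the first term, and preserves $\{\varphi_1,\varphi_2\}$. Lemma~\ref{lem:ends}(b) then gives
$$\re\big(\tau_{12}e^{-2\I(\theta+f(\theta))}\big)=0$$
for all $\theta$. This makes $f'$ constant, a contradiction.

\emph{Lower bound.} After relabeling, $a_1\neq b$ for $\theta$ near a short interval $J$. We may assume that $\tan\theta$ and $\tan f(\theta)$ are finite on $J$, and that a fixed closed interval $I$ of positive length lies strictly between $a_1$ and $b$. Since $t=O(1/|\gamma_1|)$ in Proposition~\ref{prop:window}, there is $K$ such that $|\gamma_1|\geq K|\gamma_2|$ implies $\kappa_2<1$. By Proposition~\ref{prop:suff}, the filling $(\gamma_1,\gamma_2)$ is thus non-rigid provided that $\gamma_2$ is long, $\arg\gamma_2$ is close to $J$, $|\gamma_1|\geq K|\gamma_2|$ and $\Delta_{\varphi_1}(\gamma_1)\in I$.

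The Euclidean structure used to define $\Delta_{\varphi_1}$ differs from that of $M$ by $O(\eps_2)$. In the latter, the direction $\varphi_1$ is $f(\theta_2)+f_1(\theta_2)\eps_2+O(\eps_2^2)$, with $f_1$ analytic. Put
$$g_{R,\theta}(w)=\big(R^{-1}\re(we^{-\I\theta}),\ R\im(we^{-\I\theta})\big).$$
Suppose that $\theta\in J$, that $g_{R,\theta}(\gamma_2)$ is within $\eta$ of $(1,0)$, and that $g_{R,f(\theta)}(\gamma_1)$ is within $\eta$ of $(2K,y)$. Then $\arg\gamma_2=\theta+O(\eta R^{-2})$ and, as $R\to\infty$,
$$\Ar\Delta_{\varphi_1}(\gamma_1)=2Ky-4K^2f_1(\theta)+O(\eta)+o(1).$$
Shrinking $J$, we can choose $y$ and $\eta$ so that all such fillings are non-rigid for large $R$.

The existence of such primitive vectors is a nonempty open condition on the pair of lattices $(g_{R,f(\theta)}P_1,g_{R,\theta}P_2)$. This pair differs from the one in Yang's theorem, with $\phi_1=-\tan f(\theta)$ and $\phi_2=-\tan\theta$, by left factors that converge uniformly to diagonal matrices depending continuously on $\theta$. Applying the theorem on short subintervals, we see that the condition holds for a set of $\theta$ whose measure is bounded below as $R\to\infty$. Each $\gamma_2$ accounts for measure $O(R^{-2})$. So we obtain at least $cR^2$ non-rigid fillings, with both slopes of length comparable to $R$.
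\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
The filling $W_n$ of the Borromean rings along $(\infty,\infty,m_3-nl_3)$ is the exterior of a twisted Whitehead link. This is a two-bridge link, and $n=1$ gives the Whitehead link. Both cusps have the same shape $\tau$. The thrice-punctured spheres $\Sigma_{12}$ and $\Sigma_{21}$ persist in $W_n$, where they are totally geodesic \cite{Ada}. By \eqref{eq:bend}, the space $L$ of $W_n$ contains $(\beta,2)$ and $(2,\beta)$, with $\beta=\bar\tau^2/|\tau|$. So the first hypothesis of Theorem~\ref{thm:crit} holds if $\tau^2\notin\R$ and $|\tau|\neq2$.

For the Whitehead link, the formulas of Neumann and Reid \cite[Section~6]{NR} give $\tau_1=\pm2+2\I/\cosh(v_2/4)$ when the first cusp is complete. Here $v_2^2=\tau_2^2z_2$. Both hypotheses follow.

For large $n$, the coordinate $z_3=-4\pi^2/(1-n\tau_3)^2$ is asymptotic to $\pi^2/n^2$. It is not real, since $\tau_3=2\I+O(n^{-2})$. By Lemma~\ref{lem:borr}(a), $\tau=2\I\cosh(\sqrt{z_3}/2)$ satisfies $\tau^2\notin\R$ and $|\tau|>2$. On the deformation space of $W_n$ we have $\partial z_3/\partial z_2\to0$ as $n\to\infty$. So $\tau_{12}\to\I/4$ by the same lemma, and Theorem~\ref{thm:crit} applies.
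\end{proof}

\end{document}
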